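# Orthogonal Polynomials and Correlation Functions for Random Matrix Models with Infinitely Many Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large $N$ asymptotics are proved for the orthogonal polynomials of hermitian one-matrix models whose eigenvalues fill infinitely many cuts or a Cantor set. No symmetry or differentiability of the potential is needed. The support is assumed to be a Widom set, and the eigenvalue density to lie in some $L^\gamma$, $\gamma>1$, and to satisfy Szegő's condition. When the Direct Cauchy Theorem holds for the support, the kernel and the global fine grained and smoothed correlators are obtained in universal form. For rationally independent filling fractions this condition is also necessary for the smoothed correlator to be asymptotically a continuous function of the phases. It fails for some $C^\infty$ potentials.

## 1 Introduction

Eigenvalue correlators of large random matrices depend very little on the potential. For one cut, the smoothed two point function depends only on the endpoints [2,3]. Brézin and Zee [3] also found the fine grained correlator, which keeps the oscillations at the scale of the level spacing. Deo [1] extended their method to even polynomial potentials with two cuts, starting from an ansatz in which one phase remained undetermined.

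Finitely many cuts are now well understood. The smoothed correlator depends on the parity of $N$ for two symmetric cuts [4,5]. In general it is quasi-periodic in $N$, with the filling fractions as frequencies [6,9]. For analytic potentials the asymptotics of the polynomials were proved in [7,8], and the fluctuation laws in [9,10,11]. Two Lipschitz derivatives suffice when the equilibrium measure is regular [12]. Rougher potentials have been treated on a single interval [13,14].

All these works have finitely many cuts, but a non-analytic potential can produce infinitely many, or a Cantor set. On such supports the asymptotics are known for a fixed weight [15,16,17]. There the Direct Cauchy Theorem (DCT) is known to govern almost periodicity [18,19]. Those results do not cover the exponentially varying weight $e^{-NV}$ of a matrix model.

This paper treats matrix models with such supports. Theorem 1 gives the asymptotic form of the polynomials, with or without DCT. Theorem 2 gives the correlators under DCT. Theorem 3 shows that DCT is necessary as well as sufficient for the known finite cut picture to persist.

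Several ingredients have older sources. The function theory is that of Sodin and Yuditskii [15]. The test polynomials use the discretization of potentials as in Totik [13,21]. Lemma 2 is a varying weight analogue of the theorems of Rakhmanov and Remling [22]. The use of Jensen's formula follows [16,17], and Theorem 3 is inspired by [18,19].

Section 2 fixes notation and presents the asymptotic form. Sections 3, 4 and 5 prove it, using in turn the eigenvalue density, the recurrence relation and orthogonality. Section 6 gives the kernel, Section 7 the correlation functions, and Section 8 some remarks on what remains open.

## 2 Notation, Conventions and Asymptotic Form

The $N\times N$ hermitian matrix $M$ has law proportional to $e^{-N\operatorname{Tr}V(M)}dM$. Here $V$ is continuous and $V(x)/\log|x|\to\infty$. Let $p_n$ be the orthonormal polynomials for $e^{-NV}$, with leading coefficients $h_n^{-1/2}$. Put $R_n=h_n/h_{n-1}$ and $\psi_n=p_ne^{-NV/2}$. All correlation functions are determinants of the kernel

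$$K(x,y)=\frac{\sqrt{R_N}}{N}\,\frac{\psi_N(x)\psi_{N-1}(y)-\psi_{N-1}(x)\psi_N(y)}{x-y}.\tag{2.1}$$

In particular, the connected two point function is $\rho_c=-K^2$ for $x\ne y$.

Let $\mu$ be the equilibrium measure, $E=[b_0,a_0]\setminus\bigcup_{j\ge1}(a_j,b_j)$ its support, and $g(z)=\int\log(z-t)\,d\mu(t)$. After adding a constant to $V$, the function $\Phi=V/2-\operatorname{Re}g$ is nonnegative and vanishes on $E$.

Let $G(z,y)$ and $\omega_z$ be the Green function and harmonic measure of $\Omega=\overline{\mathbb C}\setminus E$. Write $G(z)=G(z,\infty)$ and $\omega=\omega_\infty$. Let $c_j$ be the point where $G$ is largest in the $j$th gap. We call $V$ *admissible* if:

- **(A1)** $d\mu=\rho\,dx$ with $\rho\in L^\gamma$ for some $1<\gamma\le2$, and $\Phi>0$ a.e. off $E$.
- **(A2)** $E$ is regular for the Dirichlet problem, and Widom's condition $\sum_jG(c_j)<\infty$ holds.
- **(A3)** Szegő's condition $\int\log\rho\,d\omega>-\infty$ holds.

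By Harnack's inequality, $\omega_z\le C(z)\,\omega$. By the same inequality and (A2), $\sum_jG(z,y_j)$ converges uniformly over all choices of $y_j\in[a_j,b_j]$.

DCT is said to hold if Cauchy's formula over $\partial\Omega$ is valid for every function in the Smirnov class of $\Omega$ that vanishes at $\infty$ and has integrable boundary values. It holds for finitely many intervals. It also holds if $E$ is homogeneous, that is, $|E\cap(x-\delta,x+\delta)|\ge c\delta$ for $x\in E$ and $\delta<1$. Homogeneous sets satisfy (A2) [15].

Put $E_j=E\cap[b_j,\infty)$. The filling fractions $\epsilon_j=\mu(E_j)$ and the numbers $\nu_j=\omega(E_j)$ define points $\epsilon,\nu$ of the torus $\mathbb T^\infty$. This torus has one circle $\mathbb R/\mathbb Z$ for each gap and carries the product topology.

A *divisor* is a sequence $D=(x_j,\sigma_j)$ with $x_j\in[a_j,b_j]$ and $\sigma_j=\pm1$, the two signs being identified at the endpoints. For $z$ in the upper half plane $\mathbb C_+$ define

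$$W_D(z)=\frac{-1}{\sqrt{(z-a_0)(z-b_0)}}\prod_j\frac{z-x_j}{\sqrt{(z-a_j)(z-b_j)}},$$

$$B(z)=\operatorname{cap}(E)\,e^{-\int\log(z-t)d\omega(t)},\qquad B_y(z)=(z-y)\,e^{-G(y)-\int\log(z-t)d\omega_y(t)} .$$

Thus $|B|=e^{-G}$, $|B_y|=e^{-G(\cdot,y)}$, and $B_y=1$ for $y\in E$. The amplitude of the asymptotic form is

$$F_D=\Big(-\frac{W_D}{2\pi B}\prod_jB_{x_j}^{\sigma_j}\Big)^{1/2},\qquad F_D(\infty)>0 .\tag{2.2}$$

Values on the real line are taken from above. Locally uniform convergence refers to compact subsets of $\overline{\mathbb C_+}\setminus E$, including $\infty$. The map $D\mapsto F_D$ is continuous in this sense. It is injective, since $|F_D|$ on $E$ determines $W_D$, and the zeros of $F_D$ then determine the signs.

Taking arguments in (2.2) shows that on the $j$th gap $F_D$ is a real multiple of $e^{-i\pi\mathcal A_j(D)}$, where

$$\mathcal A_j(D)=\tfrac12\Big[1-\nu_j+\sum_l\sigma_l\big(\omega_{x_l}(E_j)-1_{a_l>a_j}\big)\Big]\pmod 1 .\tag{2.3}$$

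For $l\neq j$ the $l$th term is at most $C_jG(x_l)$ in modulus, by the maximum principle. So $\mathcal A$ is continuous. Up to normalization it is the Abel map of [15].

We use four known facts about sets satisfying (A2).

**(F1)** $d\omega=\omega'dx$, with $\omega'\ge c>0$ a.e. on $E$ and $\int\omega'\log\omega'\,dx<\infty$ [15,17].

**(F2)** Let $f$ be nonconstant and meromorphic in $\Omega$, real on the real axis, with $f(\mathbb C_+)\subset\mathbb C_+$ and $\sum_{\rm poles}G(i,y)<\infty$. Then $f$ has bounded characteristic and no singular inner factor ([15, Theorem D], [18, Theorem 4.1]). That is, $\log|f|\in L^1(\omega)$ and

$$\log|f(z)|=\int\log|f|\,d\omega_z-\sum_{\rm zeros}G(z,y)+\sum_{\rm poles}G(z,y).$$

**(F3)** Under DCT, $\mathcal A$ is a homeomorphism onto $\mathbb T^\infty$. Moreover each $W_D$ is the Cauchy transform of an absolutely continuous probability measure on $E$ [15,18,24].

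**(F4)** Let $Q(\beta)$ be the supremum of $|f(\infty)|$ over character-automorphic functions on $\Omega$ with $|f|\le1$ and character $\beta\in\mathbb T^\infty$. If $Q(\beta)\to1$ as $\beta\to0$, then DCT holds (Hayashi and Hasumi [20]; see [19, Theorem 1.2 and Lemma 3.4]).

For $n=N+k$ put

$$\theta_n(x)=\pi N\mu((x,\infty))+\pi k\,\omega((x,\infty)).$$

**Theorem 1.** *Let $V$ be admissible, fix $k\in\mathbb Z$, and let $n=N+k$. There are divisors $D_N$ such that, as $N\to\infty$:*

*(i) $\mathcal A(D_N)-N\epsilon-k\nu\to0$ in $\mathbb T^\infty$;*

*(ii) $p_ne^{-Ng}B^k-F_{D_N}\to0$ locally uniformly;*

*(iii) $\psi_n-2\operatorname{Re}\big(e^{i\theta_n}F_{D_N}\big)1_E\to0$ in measure on $E$.*

*If DCT holds, one may take $D_N=\mathcal A^{-1}(N\epsilon+k\nu)$, and (iii) holds in $L^2(\mathbb R)$.*

The functions $F_D$ and $\mathcal A$ depend on the support alone. The argument of $F_D$ takes the place of the phases $\chi$ and $\eta$ of [1].

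For an example, let $E$ be any homogeneous Cantor set, $\rho=1_E/|E|$, and $V=2\operatorname{Re}g+\operatorname{dist}(x,E)^2$. This potential is admissible and DCT holds.

To prove (i)–(iii) it is enough to show that every sequence of $N$ has a subsequence on which they hold with one fixed divisor. One then chooses $D_N$ to nearly minimize the sum of the three errors. We pass to subsequences freely below.

## 3 Density of Eigenvalues

We write *u.i.* for "uniformly integrable with respect to $\omega$". The inequality $\frac12\omega'\log^+X\le\omega'\log\omega'+(1+X)^{1/2}$ and (F1) give:

**(U)** If $X_N\ge0$ on $E$ and $|\{X_N>t\}|\le C/t$ for all $t>0$, then $\log^+X_N$ is u.i.

For a polynomial $P$ of degree at most $n$, the Poisson–Jensen formula reads

$$\log|Pe^{-Ng}B^k|(z)=\int\log\big(|P|e^{-NV/2}\big)d\omega_z-\sum_yG(z,y).\tag{3.1}$$

The sum runs over the zeros of $Pe^{-Ng}B^k$ in $\Omega$.

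We need a second weight, carried by $E$ alone. By (A1), $\eta_N=\int_{\mathbb R\setminus E}e^{2kG-2N\Phi}dy\to0$. Define

$$v_N\,dx=\eta_N^{-1/2}\int_{\mathbb R\setminus E}\omega_y\,e^{2kG(y)-2N\Phi(y)}dy,\qquad \tilde w=(1+v_N)e^{-NV}1_E .$$

Then $\|v_N\|_1=\sqrt{\eta_N}\to0$. By (3.1) and Jensen's inequality,

$$\int_{\mathbb R\setminus E}P^2e^{-NV}dx\le\sqrt{\eta_N}\int P^2\tilde w\,dx,\qquad\deg P\le n.\tag{3.2}$$

Until further notice $w$ denotes either $e^{-NV}$ or $\tilde w$, and $p_l$, $R_l$ refer to $w$. On $E$ put $\kappa_N=N^{-1}e^{-NV}\sum_{l<n}p_l^2$.

**Lemma 1.** *$\kappa_N\to\rho$ in $L^1(E)$, and $\log^-\kappa_N$ is u.i.*

*Proof.* A star denotes the Hardy–Littlewood maximal function. Fix $x\in E$ with $0<\mu((x,\infty))<1$ and $\Lambda=1+(\rho^\gamma)^*(x)<\infty$. Put

$$\rho_N(s)=\rho(x+s/N),\qquad \mathcal N(s)=\int_0^s\rho_N,\qquad u(z)=\int\log|z-s|\,\rho_N(s)\,ds .$$

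The integrals of $\rho_N^\gamma$ and of $\rho_N$ over $[-L,L]$ are at most $2L\Lambda$.

*Test polynomials.* For each of the $N$ integers $l\in(\mathcal N(-\infty),\mathcal N(\infty)]$ choose $s_l$ with $\mathcal N(s_l)=l$, taking $s_0=0$. Then $|s_l|\ge|l|/(2\Lambda)$. Let $T(z)=\prod(z-s_l)$ and $H=|T|e^{-u}$. In $\mathbb C_+$,

$$\log H(z)=\operatorname{Re}\int\frac{A(s)\,ds}{z-s},\qquad A(s)=\#\{l:s_l\le s\}-\int_{-\infty}^s\rho_N .$$

The values of $A$ lie in an interval of length one containing $0$. So $H$ is the modulus of an analytic map into a half plane. The Schwarz–Pick lemma gives

$$H(s+iy)\le\frac{s^2+2}{y}H(i),\qquad H(iy)\ge yH(i),\qquad 0<y\le1.\tag{3.3}$$

Let $\mathcal L$ be a block of $d$ consecutive indices containing $0$. Put $\Delta=1+\max_{l\in\mathcal L}|s_l|$ and $T_{\mathcal L}=T/\prod_{l\in\mathcal L}(z-s_l)$. With $\gamma'=\gamma/(\gamma-1)$, we claim that for real $s$

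$$\Pi_N(s):=\frac{|T_{\mathcal L}(s)|e^{-u(s)}}{|T_{\mathcal L}(0)|e^{-u(0)}}\le C(\Lambda\Delta)^C(1+|s|)^{1+\gamma'-d},\tag{3.4}$$

where $C$ depends only on $\gamma$ and $d$.

For the numerator take $L=1+|s|$ and $y=(L\Lambda)^{-1/(\gamma-1)}$. Apply Hölder's inequality on $[-2L,2L]$, and $\log(1+t)\le t$ outside that interval. This gives

$$u(s+iy)-u(s)\le C(L\Lambda)^{1/\gamma}y^{1/\gamma'}+Cy^2\Lambda/L\le C .$$

Since its zeros are real, $|T_{\mathcal L}(s)|\le|T_{\mathcal L}(s+iy)|$. Each $|s+iy-s_l|$ with $l\in\mathcal L$ is at least $y$, and at least $cL$ when $|s|\ge2\Delta$. By (3.3), the numerator is at most $H(i)$ times a bound of the form (3.4).

For the denominator take $y=1/\Lambda$. Then $u(0)\le u(iy)$, and

$$|T_{\mathcal L}(iy)/T_{\mathcal L}(0)|^2\le\prod_{l\ne0}(1+4/l^2).$$

So the denominator is at least $cH(i)\Lambda^{-1}\Delta^{-d}$. This proves (3.4).

Fix an integer $d_0\ge2+\gamma'+|k|$. If $\deg P\le d-d_0$, then $\deg PT_{\mathcal L}<n$. We have $w\le(1+v_N)e^{-2N\operatorname{Re}g}$ on $\mathbb R$, with $v_N=0$ off $E$. The extremal property of Christoffel functions therefore gives

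$$\kappa_N(x)\ge P(0)^2\Big/\int P(s)^2\,\Pi_N(s)^2\big(1+v_N(x+s/N)\big)\,ds .\tag{3.5}$$

By (3.4), $|P|\Pi_N\le C_P(\Lambda\Delta)^C/(1+|s|)$. Hence the term with $v_N$ contributes at most $C_P'(\Lambda\Delta)^{2C}v_N^*(x)$ to the integral.

*Uniform integrability.* Taking $d=d_0$ and $P=1$ gives

$$\kappa_N\ge c(\Lambda\Delta)^{-C}/(1+v_N^*).$$

By (U), $\log\Lambda$ and $\log(1+v_N^*)$ are u.i. To handle $\Delta$, divide $[b_0,a_0]$ into intervals $I$ with $d+2\le N\mu(I)\le2d+4$. For $x\in I$ the block can be chosen so that all its points $x+s_l/N$ lie in $I$. Then $\Delta\le1+C|I|/\mu(I)$. By Jensen's inequality,

$$\log\frac{|I|}{\mu(I)}\le\log\frac{|I|}{\omega(I)}+\frac1{\omega(I)}\int_I\log\frac{\omega'}{\rho}\,d\omega .$$

The step function $|I|/\omega(I)$ has $\omega$-integral $a_0-b_0$, so its $\log^+$ is u.i. The last term is a conditional expectation of $\log(\omega'/\rho)$, which lies in $L^1(\omega)$ by (A3), (F1) and (U). So this term is u.i. too, and hence so is $\log^-\kappa_N$.

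*Convergence.* Along a subsequence $v_N^*\to0$ a.e. Let $x$ also be a Lebesgue point with $\rho_0=\rho(x)>0$, and take $\mathcal L=\{|l|\le L_0\}$. Then $s_l\to l/\rho_0$, and $\rho_N\to\rho_0$ weakly in $L^\gamma_{\rm loc}$. We have

$$\log\Pi_N(s)=\sum_{l\notin\mathcal L}\log|1-s/s_l|-\int\log|1-s/t|\,\rho_N(t)\,dt .$$

The points and mass beyond $\pm t_0$ together contribute $O(|s|/t_0)$ when $t_0$ is large, on integrating by parts against $A$. The remaining part converges. Since $\int_0^\infty\log|1-s^2/t^2|\,dt=0$, we obtain

$$\Pi_N\to|\Pi|,\qquad \Pi(s)=\prod_{l>L_0}(1-\rho_0^2s^2/l^2).$$

Put $f=P\Pi$. Dominated convergence in (3.5) and the sampling theorem give

$$\liminf\kappa_N(x)\ge\frac{f(0)^2}{\int f^2}=\frac{\rho_0f(0)^2}{\sum_lf(l/\rho_0)^2}.$$

By partial fractions, as $L_0$ and $P$ vary, $(-1)^lf(l/\rho_0)$ runs over all finitely supported sequences whose moments of order at most $d_0-2$ vanish. These are dense in $\ell^2(\mathbb Z)$, so $\liminf\kappa_N(x)\ge\rho_0$. Since $\int_E\kappa_N\le n/N\to1$, convergence in $L^1$ follows. ∎

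## 4 Recurrence Relation

Put

$$\mathbf p=(p_n,\sqrt{R_n}\,p_{n-1})^T,\qquad \mathbf f=\mathbf p\,e^{-NV/2},\qquad d\Sigma_N=\mathbf p\mathbf p^Tw\,dx .$$

By (3.1) and (U), $p_le^{-Ng}B^k$ is bounded on compact subsets of $\Omega$ for $l=n,n-1$, uniformly in $N$. Outside any neighbourhood of $E$ we thus have $p_l^2w\le Ce^{2kG-2N\Phi}$, so the mass and second moment there tend to zero. It follows that $\sqrt{R_n}=\int xp_np_{n-1}w\,dx$ is bounded. Along a subsequence $\Sigma_N$ converges weakly to a matrix measure $\Sigma$ on $E$, with $\Sigma_{11}(E)=1$.

Let $q_l(z)=\int p_lw\,(t-z)^{-1}dt$. The recurrence relation gives the Wronskian

$$\sqrt{R_n}\,(p_{n-1}q_n-p_nq_{n-1})=1 .$$

By orthogonality, the Cauchy transform of $\Sigma_N$ has entries $p_nq_n$, $\sqrt{R_n}p_{n-1}q_n$ and $R_np_{n-1}q_{n-1}$. Hence it satisfies the following identity, and so does its limit $\mathbf C(z)=\int(t-z)^{-1}d\Sigma(t)$:

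$$C_{11}C_{22}=C_{12}(C_{12}-1).\tag{4.1}$$

In $\mathbb C_+$ we also have

$$r_N:=\frac{\sqrt{R_n}\,p_{n-1}}{p_n}\to r:=\frac{C_{12}}{C_{11}},\qquad m_N:=\frac{\sqrt{R_n}\,q_{n-1}}{q_n}\to m:=\frac{C_{12}-1}{C_{11}} .$$

The functions $-r_N$ and $m_N$ map $\mathbb C_+$ into itself, by the usual properties of Weyl functions. Note that $m-r=-1/C_{11}$. Let $\mathbf S=\operatorname{Im}\mathbf C(x+i0)=\pi\,d\Sigma/dx$.

**Lemma 2.** *Almost everywhere on $E$,*

$$C_{11}=iS_{11},\qquad\det\mathbf S=\tfrac14,\qquad m=\bar r=\frac{S_{12}+i/2}{S_{11}}.$$

*Moreover $|mf_1-f_2|^2\to1/(2\pi S_{11})$ in measure on $E$.*

*Proof.* Write

$$\mathbf C(x+i0)-\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}=\mathbf A+i\mathbf S .$$

By (4.1) the determinant of this matrix is $-1/4$. If $\mathbf S>0$, it follows that $\mathbf S^{-1/2}\mathbf A\mathbf S^{-1/2}$ has opposite eigenvalues $\pm\lambda$, with $(1+\lambda^2)\det\mathbf S=1/4$. So $\det\mathbf S\le1/4$ always, and equality forces $\mathbf A=0$.

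For $\zeta\in\mathbb C_+$ put

$$X_N^\zeta=\frac{\operatorname{Im}\zeta}{\pi|\zeta f_1-f_2|^2},\qquad \mathbf S[\zeta]=\frac{|\zeta|^2S_{11}-2\operatorname{Re}\zeta\,S_{12}+S_{22}}{\operatorname{Im}\zeta}.$$

Then $\inf_\zeta\mathbf S[\zeta]=2\sqrt{\det\mathbf S}$. When $\mathbf S>0$ the infimum is attained at $(S_{12}+i\sqrt{\det\mathbf S})/S_{11}$.

The Christoffel–Darboux formula gives

$$N\kappa_NX_N^\zeta=\frac{-r_N'\operatorname{Im}\zeta}{\pi|\zeta-r_N|^2}.$$

Since $r_N$ decreases between its poles, the integral of the right side over an interval is at most one plus the number of zeros of $p_n$ there. So for any step function $\zeta(x)$,

$$\limsup\int_E\kappa_NX_N^\zeta\,dx\le1.\tag{4.2}$$

Let $\hat\rho\ge0$ be another step function, and let the jumps of both avoid the atoms of $\Sigma$. Expand the square below and use (4.2), Lemma 1 and $e^{-NV}1_E\le w$:

$$\limsup\int_E\Big(\sqrt{\kappa_NX_N^\zeta}-\sqrt{\hat\rho/X_N^\zeta}\Big)^2dx\le1+\pi\int\hat\rho\,d\Sigma[\zeta]-2\int\sqrt{\rho\hat\rho}\,dx .\tag{4.3}$$

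Choose a measurable $\zeta^*$ with $\mathbf S[\zeta^*]\le2\sqrt{\det\mathbf S}+\delta$. Choose $E'\subset E$ of nearly full measure and null for the singular part of $\Sigma$, on which $\rho$ is bounded and $\zeta^*$ stays in a compact subset of $\mathbb C_+$. Approximate $\rho1_{E'}$ and $\zeta^*1_{E'}+i1_{\mathbb R\setminus E'}$ boundedly by step functions in $L^1(dx+d\operatorname{tr}\Sigma)$. In this way the right side of (4.3) comes arbitrarily close to $\int\rho\,(\mathbf S[\zeta^*]-1)\,dx$.

The left side is nonnegative, and $\rho>0$ a.e. on $E$ by (A3). Letting $\delta\to0$ gives $\det\mathbf S=1/4$ a.e., hence $\mathbf A=0$ and the stated formulas.

Now take for $\zeta^*$ the minimizer, which is $m$. The right side of (4.3) can then be made arbitrarily small, with $\hat\rho$ and $\zeta$ as close in measure to $\rho$ and $m$ as we wish. We have $\kappa_N\to\rho>0$. Also $X_N^\zeta$ is positive and harmonic in $\zeta$, so Harnack's inequality compares it with $X_N^m$. Therefore $X_N^m\to1$ in measure, which is the last claim. ∎

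The function $C_{11}$ is imaginary on $E$, and real and increasing in the gaps. By its exponential representation, $C_{11}=W_D$ for some points $x_j$.

If $x_j$ is interior to its gap, (4.1) gives $C_{12}(x_j)\in\{0,1\}$. We complete the divisor by

$$\sigma_j=2C_{12}(x_j)-1.\tag{4.4}$$

Thus the poles of $r$ in $\Omega$ are the interior $x_j$ with $\sigma_j=1$. The poles of $m$ are $\infty$ and the interior $x_j$ with $\sigma_j=-1$.

By (F2) and (2.2),

$$\log|F_D(z)|=\tfrac12\int\log\frac{S_{11}}{2\pi}\,d\omega_z-\sum_{\sigma_j=1}G(z,x_j),\tag{4.5}$$

$$\log\Big|\frac{W_D(z)}{F_D(z)}\Big|=\tfrac12\int\log(2\pi S_{11})\,d\omega_z-G(z)-\sum_{\sigma_j=-1}G(z,x_j).\tag{4.6}$$

## 5 Orthogonality

We now prove Theorem 1. Let $\mathcal F_N=p_ne^{-Ng}B^k$. Along a subsequence it converges locally uniformly to some $\mathcal F$. We must show that $\mathcal F=F_D$.

**An upper bound for both weights.** Put $Y_N=\mathcal F_N\,(m-r_N)$ and $Y=-F_D/W_D$. On $E$,

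$$Y_N=(mf_1-f_2)e^{-i\theta_n},\qquad\frac{(\operatorname{Im}m)^2}{1+|m|^2}\,|\mathbf f|^2\le|Y_N|^2\le(1+|m|^2)\,|\mathbf f|^2 .$$

By (F2), $\log|m|$ and $\log\operatorname{Im}m=-\log2S_{11}$ lie in $L^1(\omega)$. By (U), $\log^+|\mathbf f|$ is u.i. Also

$$|\mathbf f|^{-2}=\pi\,(\kappa_NX_N^{i})/\kappa_N ,$$

so $\log^-|\mathbf f|$ is u.i. by (4.2), (U) and Lemma 1. Lemma 2 now gives $\log|Y_N/Y|\to0$ in $L^1(\omega)$.

Apply (F2) to $m-r_N$, and add (3.1) and (4.6). The result is

$$\log|Y_N/Y|(z)=\int\log|Y_N/Y|\,d\omega_z-Z_N(z),\qquad Z_N(z)=\sum_yG(z,y)\ge0 .\tag{5.1}$$

Here $y$ runs over the zeros of $m-r_N$ in $\Omega$ and the common poles of $m$ and $r_N$. All these points are real. Since $m-r_N\to-1/W_D$,

$$|\mathcal F_N|=|F_D|\,e^{-Z_N+o(1)}\quad\text{in }\mathbb C_+ .\tag{5.2}$$

In particular $|\mathcal F|\le|F_D|$.

**Equality for $\tilde w$.** This weight is carried by $E$. So $p_n$ has at most one zero in each gap and none outside $[b_0,a_0]$. Zeros and poles of $m-r_N$ interlace, so $Z_N$ has at most four terms for each gap and two more outside $[b_0,a_0]$.

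In this case the Cauchy transforms of $\Sigma_N$ converge locally uniformly in all of $\Omega$. Near an interior $x_j$ the $(1,1)$ entry has exactly one zero. At that zero the $(1,2)$ entry is $0$ or $1$, so for large $N$ it equals $C_{12}(x_j)$. Thus near $x_j$ the function $m-r_N$ has exactly one pole, and it belongs to only one of $m$ and $r_N$.

The limit $-1/W_D$ has a simple pole at $x_j$ and no zeros in $\Omega$. By the argument principle, the points $y$ in (5.1) leave every compact subset of $\Omega$. Dominated convergence and (A2) give $Z_N\to0$, so $\mathcal F=F_D$.

**Equality for $e^{-NV}$.** For the true weight there is no such bound on the zeros in the gaps. Instead we pair the two systems of polynomials. From now on a tilde marks objects belonging to $\tilde w$, taken along the same subsequence.

By (3.2) and the minimum property of monic orthogonal polynomials, $h_n\le(1+\sqrt{\eta_N})\tilde h_n$. Hence $\mathcal F(\infty)\ge F_{\tilde D}(\infty)>0$.

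The measures $\mathbf p\,\tilde{\mathbf p}^Te^{-NV}dx$ are bounded, and by (3.2) their total variation off $E$ tends to zero. So along a subsequence they converge to a real matrix measure on $E$. By orthogonality, their Cauchy transform is

$$q_n\tilde p_n\begin{pmatrix}1&\tilde r_N\\ m_N&m_N\tilde r_N\end{pmatrix}$$

plus a constant in the lower left entry. Moreover

$$q_n\tilde p_n\to U:=W_DF_{\tilde D}/\mathcal F .$$

Therefore $U$, $U\tilde r$, $Um$ and $Um\tilde r$ are Cauchy transforms of finite real measures on $E$, with an added constant for $Um$. This has two consequences.

First, all four functions are analytic in $\Omega$. So $U$ vanishes at the poles of $m$ and of $\tilde r$, and it vanishes doubly at a common pole.

Second, the Cauchy–Schwarz inequality for the limit measures gives, a.e. on $E$ and for all real vectors $e$,

$$\big(\operatorname{Im}[U(e_1+e_2\tilde r)]\big)^2\le S_{11}\,e^T\tilde{\mathbf S}e=S_{11}\tilde S_{11}\,|e_1+e_2\tilde r|^2 .$$

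The equality comes from Lemma 2. As $e_1+e_2\tilde r$ takes every complex value, $|U|^2\le S_{11}\tilde S_{11}$ a.e. on $E$.

The function $U$ is a difference of Cauchy transforms of positive measures on $E$. By (F2) it lies in the Smirnov class of $\Omega$, so it obeys the Poisson–Jensen inequality:

$$\log|U(z)|\le\tfrac12\int\log(S_{11}\tilde S_{11})\,d\omega_z-G(z)-\sum_{\sigma_j=-1}G(z,x_j)-\sum_{\tilde\sigma_j=1}G(z,\tilde x_j).$$

By (4.5) and (4.6), the right side is $\log|W_DF_{\tilde D}/F_D|$. Hence $|\mathcal F|\ge|F_D|$. Together with (5.2) this gives $\mathcal F=F_D$ and $Z_N\to0$, which proves (ii).

On the $j$th gap $\mathcal F_N$ is a real multiple of $e^{-i\pi(N\epsilon_j+k\nu_j)}$. So (ii) implies (i).

**Asymptotics on the support.** We use Kolmogorov's theorem in the following form. If functions analytic in $\mathbb C_+$ have nonnegative real part and tend to zero at $i$, then their boundary values tend to zero in measure on bounded sets.

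By (5.1), and because $Y_N(i)\to Y(i)$, the function $\log(Y_N/Y)$ is a difference of two such sequences. So $Y_N\to Y=iF_D/S_{11}$ in measure on $E$. Finally

$$\psi_n=\frac{\operatorname{Im}(e^{i\theta_n}Y_N)}{\operatorname{Im}m},\qquad\operatorname{Im}m=\frac1{2S_{11}},$$

which proves (iii).

**The case of DCT.** By (F3), $\int_E|F_D|^2=\frac1{2\pi}\int_E|W_D|=\frac12$ for every $D$.

The map $x\mapsto\mu((x,\infty))$ carries $\mu$ to Lebesgue measure, and $dx\ll\mu$ on $E$. The Riemann–Lebesgue lemma therefore gives $\int_Ee^{2i\theta_n}F_D^2\to0$. So $\Psi=2\operatorname{Re}(e^{i\theta_n}F_D)1_E$ satisfies $\|\Psi\|_2\to1$.

By (iii) and $|\Psi|\le2|F_D|$, we have $\langle\psi_n-\Psi,\Psi\rangle\to0$. Since $\|\psi_n\|_2=1$, it follows that $\|\psi_n-\Psi\|_2\to0$.

By (i) and (F3), $\mathcal A^{-1}(N\epsilon+k\nu)\to D$ along our subsequence. It remains to check that $D\mapsto F_D$ is continuous into $L^2(E)$. When divisors converge, the arguments of $W_D$ on $\mathbb R$ converge in $L^2$, and hence so do the boundary values of $\log W_D$ up to a fixed function. Each $\sigma_j\log B_{x_j}$ converges a.e. on $E$. The tails of $\sum\sigma_j\log B_{x_j}$ are uniformly small in measure, by (A2) and Kolmogorov's theorem. So $F_D$ converges in measure. The norms are all equal, so it converges in $L^2$. ∎

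## 6 Kernel

Assume DCT. For $\alpha\in\mathbb T^\infty$ let $D=\mathcal A^{-1}(\alpha)$ and $D'=\mathcal A^{-1}(\alpha-\nu)$, and define

$$F^\alpha=F_D,\qquad r^\alpha=\operatorname{cap}(E)\,\frac{F_{D'}(\infty)}{F_D(\infty)}\,\frac{BF_{D'}}{F_D}.\tag{6.1}$$

Both $F^\alpha$ and $r^\alpha F^\alpha$ depend continuously on $\alpha$ in $L^2(E)$.

Apply Theorem 1 with $k=0$ and $k=-1$, evaluating (ii) at infinity to obtain $R_N$. With $\alpha=N\epsilon$ and $e_N=e^{i\theta_N}F^\alpha1_E$, we find in $L^2(\mathbb R)$

$$\psi_N-2\operatorname{Re}e_N\to0,\qquad\sqrt{R_N}\,\psi_{N-1}-2\operatorname{Re}(r^\alpha e_N)\to0 .\tag{6.2}$$

By (2.1), $N(x-y)K(x,y)-\mathcal K_N(x,y)\to0$ in $L^2(\mathbb R^2)$, where

$$\mathcal K_N(x,y)=4\big[\operatorname{Re}e_N(x)\operatorname{Re}(r^\alpha e_N)(y)-\operatorname{Re}(r^\alpha e_N)(x)\operatorname{Re}e_N(y)\big].\tag{6.3}$$

If $\alpha$ is a limit point of the sequence $N\epsilon$, then $r^\alpha$ is the function $r$ of Section 4. Lemma 2 then gives, on $E$,

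$$\operatorname{Im}r^\alpha=-\frac1{4\pi|F^\alpha|^2}.\tag{6.4}$$

Each point $N\epsilon$ is itself such a limit point, because $\mathbb T^\infty$ is a compact group.

## 7 Correlation Functions

Put

$$\mathcal C_\alpha(x,y)=1+\frac{|r^\alpha(x)-r^\alpha(y)|^2}{2\operatorname{Im}r^\alpha(x)\operatorname{Im}r^\alpha(y)} .$$

**Theorem 2.** *Let $V$ be admissible and let DCT hold.*

*(a) The global fine grained correlator satisfies $N^2(x-y)^2\rho_c+\mathcal K_N^2\to0$ in $L^1(\mathbb R^2)$.*

*(b) For fixed $s\ne0$, $K(x,x+s/N)\to\sin(\pi\rho(x)s)/(\pi s)$ in measure on $E$.*

*(c) The smoothed correlator is $-\mathcal C_{N\epsilon}(x,y)/\big(2\pi^2N^2(x-y)^2\big)$. Precisely, for Lipschitz $\phi_1,\phi_2$,*

$$\operatorname{Cov}\big(\operatorname{Tr}\phi_1(M),\operatorname{Tr}\phi_2(M)\big)-\frac1{4\pi^2}\iint_{E^2}\frac{\phi_1(x)-\phi_1(y)}{x-y}\,\frac{\phi_2(x)-\phi_2(y)}{x-y}\,\mathcal C_{N\epsilon}(x,y)\,dx\,dy\to0 .$$

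*Proof.* Part (a) follows by squaring (6.3).

For (b), translation is uniformly continuous on compact subsets of $L^2$. Also $\theta_N(x+s/N)-\theta_N(x)\to-\pi\rho(x)s$ a.e. So (6.2) gives

$$-sK(x,x+s/N)=4|F^\alpha|^2\operatorname{Im}r^\alpha\,\sin(\pi\rho s)+o(1)$$

in measure. Now use (6.4).

For (c), the covariance equals

$$\tfrac12\iint(\phi_1(x)-\phi_1(y))(\phi_2(x)-\phi_2(y))\,N^2K^2\,dx\,dy .\tag{7.1}$$

Insert (6.3), and pass to a subsequence on which $N\epsilon$ converges. The oscillating terms vanish by the Riemann–Lebesgue lemma. What remains of $\mathcal K_N^2$ is

$$4|F^\alpha(x)|^2|F^\alpha(y)|^2\big(|r^\alpha(x)|^2+|r^\alpha(y)|^2-2\operatorname{Re}r^\alpha(x)\operatorname{Re}r^\alpha(y)\big).$$

This is continuous in $\alpha$ with values in $L^1$, and by (6.4) it equals $\mathcal C_\alpha/2\pi^2$. ∎

Results of the type (b) for other classes of varying weights are in [23].

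For $E=[-2,2]$ and $x=2\cos\vartheta$ one has $r=e^{-i\vartheta}$, and (c) is the formula of [2,3]. For an even potential with cuts $\pm[a,b]$ one has

$$2z\,r^{N\epsilon}(z)=z^2-(-1)^Nab-\sqrt{(z^2-a^2)(z^2-b^2)},$$

and (c) is the parity dependent formula of [4,5].

Say that the smoothed correlator is *determined by the phases* if the following holds. For all $z,z'\in\mathbb C_+$, the covariance of $\operatorname{Tr}(M-z)^{-1}$ and $\operatorname{Tr}(M-z')^{-1}$ converges along every sequence $N\to\infty$ on which $N\epsilon$ converges. Equivalently, it is asymptotically a continuous function of $N\epsilon$. For analytic potentials this is the quasi-periodicity of [6,9].

**Theorem 3.** *Let $V$ be admissible, with $1,\epsilon_1,\epsilon_2,\dots$ linearly independent over $\mathbb Q$. Then the smoothed correlator is determined by the phases if and only if DCT holds.*

*Proof.* Sufficiency is Theorem 2(c). For necessity we may assume that there are infinitely many gaps.

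*Step 1: a fixed point argument.* If $\lambda:\mathbb T^\infty\to\mathbb R^\infty$ is continuous, then $\tau\mapsto\tau+\lambda(\tau)$ maps $\mathbb T^\infty$ onto itself. Indeed, given $\alpha$, the Schauder–Tychonoff theorem on $\prod_j[-\|\lambda_j\|_\infty,\|\lambda_j\|_\infty]$ gives a solution of $y=\lambda(\alpha-y)$. Take $\tau=\alpha-y$.

Identify divisors with points of $\mathbb T^\infty$ by $\tau_j=\sigma_j(x_j-a_j)/(2(b_j-a_j))$. By (2.3), $\mathcal A$ has the form $\tau+\lambda(\tau)$.

*Step 2: the covariance nearly determines the divisors.* Let $(D,D')$ be a limit point of the divisors of Theorem 1 for $k=0$ and $k=-1$. Along a suitable subsequence, Section 4 with $k=0$ gives $C_{11}=W_D$ and $C_{22}=RW_{D'}$, where $R=\lim R_N>0$. By (7.1) and (2.1), the limiting covariance is

$$\frac{\det\big(\mathbf C(z)-\mathbf C(z')\big)}{(z-z')^2}.$$

Letting $z'\to\infty$ recovers $\det\mathbf C=-C_{12}$. The covariance then gives the symmetric product $C_{11}(z)C_{22}(z')+C_{22}(z)C_{11}(z')$. Since $W_D$ and $W_{D'}$ both behave as $-1/z$ at infinity, this product determines the unordered pair $\{W_D,W_{D'}\}$.

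The signs of $D$ are given by (4.4). For those of $D'$, use $r=\sqrt R\,BF_{D'}/F_D$ and (4.1) to write

$$C_{12}=\sqrt R\,BF_{D'}\,\frac{W_D}{F_D},\qquad C_{12}-1=\sqrt R\,\frac{F_D}{B}\,\frac{W_{D'}}{F_{D'}} .$$

By (4.5) and (4.6), these give $\sigma_j'=1-2C_{12}(x_j')$ at interior points $x_j'$.

So the covariance determines $(D,D')$ up to the exchange $(D,D')\mapsto(\bar D',\bar D)$, where the bar reverses all signs. If $\mathcal A(D)=\alpha$, then $\mathcal A(D')=\alpha-\nu$, and (2.3) gives $\mathcal A(\bar D')=-\alpha$.

*Step 3: $\mathcal A$ is injective.* Let $\Gamma_\alpha$ be the set of limit divisors $D$ with $\mathcal A(D)=\alpha$. It is nonempty for every $\alpha$, by Kronecker's theorem. By hypothesis the limiting covariance depends only on $\alpha$. So by Step 2, $\Gamma_\alpha$ has at most two points, and exactly one point $s(\alpha)$ if $2\alpha\ne0$.

The set of limit divisors is closed, so $s$ is continuous where it is defined. Now let $2\alpha=0$. Small boxes around $\alpha$ stay connected when the points with $2\alpha=0$ are removed. So the cluster set of $s$ at $\alpha$ is a connected subset of $\Gamma_\alpha$, hence a single point.

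Thus $s$ extends continuously to $\mathbb T^\infty$, with $\mathcal A\circ s=\mathrm{id}$. Since $s(\alpha)=\alpha-\lambda(s(\alpha))$, Step 1 shows that $s$ is onto. Hence $\mathcal A$ is injective.

*Step 4: injectivity implies DCT.* For $y_j\in[a_j,b_j]$, the Blaschke product $\prod_jB_{y_j}$ has character

$$\mathcal B(y)=\mathcal A\big((y_j,+)\big)-\mathcal A\big((y_j,-)\big).$$

Identify $a_j$ with $b_j$ and use the coordinates $(y_j-a_j)/(b_j-a_j)$. Then $\mathcal B$ has the form in Step 1, so it is onto.

Let $\beta\to0$ and choose $y$ with $\mathcal B(y)=\beta$. Any limit point $y^0$ has $\mathcal B(y^0)=0$. By Step 3 the divisors $(y^0_j,+)$ and $(y^0_j,-)$ coincide, so every $y_j^0$ is an endpoint. Hence

$$Q(\beta)\ge e^{-\sum_jG(y_j)}\to1 ,$$

and (F4) gives DCT. ∎

**A smooth example.** Take a set of the kind considered by Hasumi [20]:

$$E=\{0\}\cup\bigcup_{l\ge2}I_l,\qquad I_l=[2^{-l},\,2^{-l}(1+l^{-2})].$$

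Let $G_l$ be the maximum of $G$ on the disc $|z|\le3\cdot2^{-l-1}$. In the disc of twice this radius, the harmonic measure of $I_l$ seen from the smaller circle is at least $c/\log l$. So $G_l\le(1-c/\log l)G_{l-1}$, and

$$G_l\le Ce^{-cl/\log l}.$$

This gives (A2). Jensen's formula also gives $\omega(I_l)\le CG_{l-1}$.

For the divisor with all $x_j=b_j$,

$$W_D(z)=-\frac1z\exp\Big(-\frac12\int_E\frac{dt}{t-z}\Big).$$

Since $\int_Edt/t<\infty$, the corresponding measure has an atom at $0$. By (F3), DCT fails.

On $I_l$ let $\delta(x)$ be the product of the distances from $x$ to the two endpoints. Put $\rho=\lambda_le^{-\log^2\delta}$ there, with constants $\lambda_l\in[1,2]$, and normalize. This density is $C^\infty$ on $\mathbb R$.

The restriction of $\omega$ to $I_l$ is at most the arcsine law of $I_l$. The Cauchy–Schwarz inequality then gives

$$\int_{I_l}\log^2\delta\,d\omega\le Cl^2\,\omega(I_l)^{1/2},$$

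which is summable. So (A3) holds. For independent uniformly distributed $\lambda_l$, the numbers $1,\epsilon_1,\epsilon_2,\dots$ are almost surely rationally independent.

Finally take a $C^\infty$ function $\Phi\ge0$ that vanishes exactly on $E$ and equals $x^2$ for large $|x|$. Then $V=2\operatorname{Re}g+2\Phi$ is admissible and $C^\infty$. By Theorem 3, there are two sequences of matrix sizes with the same limiting phases but different limiting smoothed correlators.

## 8 Conclusion

The orthogonal polynomial method has been extended from finitely many cuts to all Widom supports, under an $L^\gamma$ condition and Szegő's condition on the density. The amplitude and phase of the asymptotic form are fixed by a divisor, whose Abel image is asymptotically $N$ times the filling fractions.

Under the Direct Cauchy Theorem this determines the kernel and the correlators. The smoothed correlator then depends on the potential only through the support and the phases $N\epsilon$. Without it, and for independent filling fractions, the limiting phases no longer determine the limiting correlator. Smoothness of the potential does not prevent this.

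The asymptotics on the support are in measure or in $L^2$. They come with no rate and do not resolve the edges, so for analytic potentials the estimates of [8] are finer. Supports violating Widom's condition, and the orthogonal and symplectic ensembles, are not treated here.
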